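\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\W{{\mathcal W}}
\def\ha{{\widehat a}}
\def\eps{{\varepsilon}}
\def\proj{\operatorname{Proj}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Localization of polynomial kernels on the ball]
{A short proof of the localization of polynomial kernels on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrushev and Xu proved that a smooth cutoff of the orthogonal polynomial
expansion on the unit ball with weight $(1-|x|^2)^{\mu-1/2}$, $\mu\ge0$,
has an almost exponentially localized kernel. A short proof of their theorem
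is given, based on two identities: the three-term recurrence for Gegenbauer
polynomials and Euler's beta integral. Positive cubature formulae and
localized tight frames are then derived, with a Neumann series in place of the
Farkas lemma and of bounds for the Christoffel function.
\end{abstract}

\maketitle

\section{Introduction}

Localized kernels make it possible to use orthogonal polynomials in much the
same way as wavelets are used on $\RR^d$. They lead to frames whose elements
are polynomials and yet are concentrated near single points. Such frames,
called needlets, were built on the sphere in \cite{NPW}, on the interval in
\cite{PX1}, and on the ball by Petrushev and Xu \cite{PX}. The purpose of this
article is to give a short proof of the kernel estimate which is the main
theorem of \cite{PX}.

Let $B^d$ be the closed unit ball in $\RR^d$, $d\ge2$. For $\mu\ge0$ let
$m_\mu$ be the probability measure on $B^d$ with density proportional to
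$$
W_\mu(x):=(1-|x|^2)^{\mu-1/2}.
$$
Write $\Pi_n^d$ for the polynomials of degree at most $n$, and $\CV_n^d$ for
the orthogonal complement of $\Pi_{n-1}^d$ in $\Pi_n^d$ with respect to
$m_\mu$. The orthogonal projector $\proj_n$ of $L^2(m_\mu)$ onto $\CV_n^d$ has
a kernel $P_n(W_\mu;x,y)$ with respect to $m_\mu$. Given a cutoff function
$\ha$, put
\begin{equation}\label{def.L}
L_n^\mu(x,y):=\sum_{j=0}^\infty \ha\Big(\frac jn\Big)P_j(W_\mu;x,y),
\quad n\ge1.
\end{equation}
For $x\in B^d$ we write $x_{d+1}:=\sqrt{1-|x|^2}$, so that $x':=(x,x_{d+1})$
lies on the upper half of the sphere $S^d$, and we set
$$
d(x,y):=\arccos\langle x',y'\rangle,\qquad
\W_\mu(n;x):=(x_{d+1}+n^{-1})^{2\mu}.
$$
The theorem in question \cite[Theorem 4.2]{PX} says that if $\ha$ is admissible
(Definition~\ref{def:adm}), then for every $k>0$
\begin{equation}\label{main}
|L_n^\mu(x,y)|\le
\frac{c_k\,n^d}{\sqrt{\W_\mu(n;x)}\sqrt{\W_\mu(n;y)}\,(1+n\,d(x,y))^k},
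\quad x,y\in B^d.
\end{equation}

The proof in \cite{PX} starts from a formula of Xu \cite{X99}, which writes
$L_n^\mu$ as an integral of a Gegenbauer kernel in one variable. That kernel is
estimated as in \cite{BD}, by repeated summation by parts through Jacobi
polynomials with shifted parameters, followed by pointwise bounds for those
polynomials. The integral is then split and estimated in two ways, and the two
bounds are merged by means of two auxiliary inequalities. The same plan
underlies \cite{IPX}; see also \cite[Chapter 11]{DaiX} and the survey
\cite{X24}. A different route passes through Gaussian bounds for the heat
kernel \cite{KPX} and the functional calculus of \cite{CKP}. It reaches all
$\mu>-1/2$, but it rests on a substantial general theory.

We keep Xu's formula as the starting point and replace each of the two
estimates by an identity. The main observation is that the remaining integral
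can be reduced to one that is known exactly. If $F$ is a positive affine
function on $[-1,1]$, then the mean of $F^{-2\mu}$ against $(1-u^2)^{\mu-1}du$
equals
$$
F(1)^{-\mu}F(-1)^{-\mu}.
$$
In our situation $F(1)$ measures the distance from $x$ to $y$, while $F(-1)$
supplies both weights in (\ref{main}). The integral need not be split, the
weights at $x$ and $y$ need not be compared, and $\mu=0$ is not a separate case.

The identity itself is classical. It is a form of Euler's beta integral, also
known as Feynman's parameter formula. Related integrals are estimated in
\cite{NS,NSS}, but we have not found the exact evaluation used for
(\ref{main}). In one variable we multiply the kernel by powers of $1+n^2(1-t)$
and apply the three-term recurrence. This idea is borrowed: multiplication by
powers of $1-t$ was used in this way by Mayeli \cite[Lemma 4.1]{Ma} on $S^2$
and by Durastanti, Marinucci and Todino \cite[\S2]{DMT} on $S^d$.

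The proof of (\ref{main}) occupies \S\ref{sec:int} and \S\ref{sec:ball}.
In \S\ref{sec:cub} and \S\ref{sec:frame} we show that the cubature formulae and
the needlets of \cite{PX} also follow quickly. Section~\ref{sec:app} is an
appendix with a short derivation of Xu's formula, so that only textbook facts
are taken for granted. No result of \cite{PX} is used.

The letter $c$ stands for positive constants which may change from line to
line. They may depend on $d$, $\mu$, $\ha$ and the exponents $k$, $\ell$, but
never on $n$ or on the points involved. We write $A\sim B$ if
$c^{-1}A\le B\le cA$.

\section{Localized Gegenbauer kernels on $[-1,1]$}\label{sec:int}

Let $C_j^\lambda$ be the Gegenbauer polynomials, and put
$$
\lambda:=\mu+\frac{d-1}2,\qquad Z_j:=\frac{j+\lambda}{\lambda}\,C_j^\lambda .
$$
We need two standard facts \cite[\S4.7 and Theorem 7.33.1]{Sz}. With
$C_{-1}^\lambda:=0$,
\begin{gather}
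2(j+\lambda)\,t\,C_j^\lambda(t)
=(j+1)C_{j+1}^\lambda(t)+(j+2\lambda-1)C_{j-1}^\lambda(t),\label{rec}\\
|C_j^\lambda(t)|\le C_j^\lambda(1)=\binom{j+2\lambda-1}{j}
\le c(j+1)^{2\lambda-1},\quad |t|\le1.\label{sup}
\end{gather}

\begin{defn}\label{def:adm}
We call $\ha\in C^\infty[0,\infty)$ admissible if it is constant on $[0,1/2]$
and vanishes on $[2,\infty)$.
\end{defn}

This includes both classes considered in \cite{PX}: type (a), where $\ha=1$ on
$[0,1]$, and type (b), where $\supp\ha\subset[1/2,2]$. Define
$$
Q_n(t):=\sum_{j=0}^\infty\ha\Big(\frac jn\Big)Z_j(t),\qquad
\Phi_n(t):=1+n^2(1-t).
$$

\begin{prop}\label{prop:int}
If $\ha$ is admissible and $\ell\ge1$ is an integer, then
\begin{equation}\label{est.Q}
|Q_n(t)|\le c\,n^{2\lambda+1}\Phi_n(t)^{-\ell},\quad |t|\le1,\ n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Put $h:=1/n$ and $Sf:=\sum_{j\ge0}f(jh)Z_j$. By (\ref{sup}),
\begin{equation}\label{trivial}
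|Sf(t)|\le c\,n^{2\lambda+1}\|f\|_\infty
\quad\mbox{if $f=0$ on $[3,\infty)$.}
\end{equation}
Since $Q_n=S\ha$, this settles the case $n<4\ell$, in which $\Phi_n\le c$.

Let $n\ge4\ell$, and extend $\ha$ to $\RR$ by $\ha(s):=\ha(0)$ for $s<0$.
By (\ref{rec}), the coefficient of $Z_j$ in $t\,Sf(t)$ is
$$
\frac{j}{2(j+\lambda)}f(jh-h)+\frac{j+2\lambda}{2(j+\lambda)}f(jh+h).
$$
Hence $\Phi_n\cdot Sf=S(Tf)$, where
$$
Tf(s):=f(s)-\frac{f(s+h)-2f(s)+f(s-h)}{2h^2}
-\frac{\lambda}{s+\lambda h}\cdot\frac{f(s+h)-f(s-h)}{2h}
$$
and the last term is omitted for $s<0$. Thus $\Phi_n^\ell Q_n=S(T^\ell\ha)$.

For $0\le i\le\ell$ the function $T^i\ha$ is constant on $(-\infty,1/2-ih]$ and
vanishes on $[2+ih,\infty)$. Since $\ell h\le1/4$, in each of the $\ell$
applications of $T$ the two difference quotients vanish for $s\le1/4$. For
$s\ge1/4$, each derivative of $\lambda/(s+\lambda h)$ is bounded independently
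of $h$. Also, the $r$th derivatives of the two quotients are bounded by
$\|f^{(r+2)}\|_\infty$ and $\|f^{(r+1)}\|_\infty$, respectively. Therefore
$\|T^{i+1}\ha\|_{C^r}\le c\|T^i\ha\|_{C^{r+2}}$ for $i<\ell$, and so
$\|T^\ell\ha\|_\infty\le c\|\ha\|_{C^{2\ell}}$. Now apply (\ref{trivial}) to
$f=T^\ell\ha$.
\end{proof}

\section{Localized kernels on the ball}\label{sec:ball}

For $\mu>0$ let $\nu_\mu$ be the probability measure on $[-1,1]$ with density
proportional to $(1-u^2)^{\mu-1}$, and let $\nu_0:=(\delta_{-1}+\delta_1)/2$.
Xu's formula \cite{X99}, proved again in \S\ref{sec:app}, reads
\begin{equation}\label{rep}
P_j(W_\mu;x,y)=\int_{-1}^1Z_j(t(x,y;u))\,d\nu_\mu(u),
\end{equation}
where $t(x,y;u):=\langle x,y\rangle+u\,x_{d+1}y_{d+1}\in[-1,1]$.

\begin{thm}\label{thm:main}
Let $\mu\ge0$ and let $\ha$ be admissible. For every $k>0$, estimate
$(\ref{main})$ holds for all $n\ge1$, with $c_k$ depending only on $k$, $d$,
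$\mu$, and $\ha$.
\end{thm}

The theorem will follow from Proposition~\ref{prop:int} and the beta integral,
which we use in this form.

\begin{lem}\label{lem:beta}
If $F$ is a positive affine function on $[-1,1]$, then
$$
\int_{-1}^1F(u)^{-2\mu}\,d\nu_\mu(u)=F(1)^{-\mu}F(-1)^{-\mu}.
$$
\end{lem}

\begin{proof}
For $\mu=0$ both sides equal $1$. Let $\mu>0$, $p:=F(1)$ and $q:=F(-1)$. The
substitution $v=(1+u)/(1-u)$ gives $F(u)=(pv+q)/(1+v)$ and
$d\nu_\mu(u)=c\,v^{\mu-1}(1+v)^{-2\mu}dv$. So the integral equals
$$
c\int_0^\infty\frac{v^{\mu-1}\,dv}{(pv+q)^{2\mu}}=c'(pq)^{-\mu},
$$
by the scaling $v\mapsto qv/p$. Taking $F\equiv1$ shows that $c'=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $\ell\ge\max\{2\mu,\ \mu+k/2\}$ and put
$F(u):=\Phi_n(t(x,y;u))$. This function is affine, and $F(u)\ge F(1)\ge1$ on
$[-1,1]$. Note that $2\lambda+1=d+2\mu$. By (\ref{rep}), (\ref{est.Q}) and
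Lemma~\ref{lem:beta},
\begin{align*}
|L_n^\mu(x,y)|
&\le c\,n^{d+2\mu}\int_{-1}^1F^{-\ell}\,d\nu_\mu
\le c\,n^{d+2\mu}F(1)^{2\mu-\ell}\int_{-1}^1F^{-2\mu}\,d\nu_\mu\\
&=c\,n^{d+2\mu}F(1)^{\mu-\ell}F(-1)^{-\mu}.
\end{align*}
It remains to read off the two end values. First,
$$
F(1)=1+n^2(1-\cos d(x,y))\ge c\,(1+n\,d(x,y))^2,
$$
so that $F(1)^{\mu-\ell}\le c\,(1+n\,d(x,y))^{-k}$. Second,
\begin{align*}
F(-1)&=1+\frac{n^2}2\big(|x-y|^2+(x_{d+1}+y_{d+1})^2\big)\\
&\ge\frac{1+n^2x_{d+1}^2}{2}+\frac{1+n^2y_{d+1}^2}{2}
\ge\frac12(1+nx_{d+1})(1+ny_{d+1}),
\end{align*}
so that $F(-1)^\mu\ge2^{-\mu}n^{2\mu}\sqrt{\W_\mu(n;x)\W_\mu(n;y)}$.
This gives (\ref{main}).
\end{proof}

\begin{re}
Only $2\ell$ derivatives of $\ha$ were used. Thus for any integer
$\ell\ge\max\{1,2\mu\}$, estimate (\ref{main}) holds with $k=2\ell-2\mu$ and
$c_k=c(d,\mu,\ell)\|\ha\|_{C^{2\ell}}$.
\end{re}

\section{Positive cubature on $B^d$}\label{sec:cub}

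The cubature formulae of \cite{PX} are obtained there from the Farkas lemma,
following \cite{MNW}, and their coefficients are bounded from above through the
Christoffel function. We get existence and both bounds at once by inverting a
step function approximation with a Neumann series. This is a standard device
in irregular sampling \cite{FG}.

Let $B_\xi(r):=\{x\in B^d:d(x,\xi)\le r\}$. We first recall why
\begin{equation}\label{vol}
m_\mu(B_\xi(r))\sim r^d(\xi_{d+1}+r)^{2\mu},\quad 0<r\le1.
\end{equation}
The map $x\mapsto x'$ carries $m_\mu$ to a multiple of
$z_{d+1}^{2\mu}\,d\omega(z)$ on the upper hemisphere, where $\omega$ is the
surface measure. On $B_\xi(r)$ we have $x_{d+1}\le\xi_{d+1}+r$, which gives the
upper bound. For the lower bound, write $\xi_{d+1}=\sin\phi$ with
$0\le\phi\le\pi/2$, and move $\xi'$ along a meridian to latitude
$\min\{\phi+r/2,\pi/2\}$. The cap of radius $r/4$ about the new point lies
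within distance $r$ of $\xi'$, and its points have latitude at least
$(\phi+r)/4$. Hence $z_{d+1}\ge(\xi_{d+1}+r)/(2\pi)$ on this cap.

As in \cite{PX}, a finite set $\cX\subset B^d$ is called \emph{almost uniformly
$\eps$-distributed} if $B^d$ has a measurable partition $\{R_\xi\}_{\xi\in\cX}$
with $B_\xi(c^*\eps)\subset R_\xi\subset B_\xi(\eps)$ up to null sets, where
$c^*>0$ depends only on $d$. For instance, a maximal $\eps$-separated set with
its Voronoi cells will do, with $c^*=1/3$. By (\ref{vol}) with $\mu=0$, we have
$\#\cX\sim\eps^{-d}$ for $\eps\le1$.

\begin{thm}\label{thm:cub}
There is $c^\diamond\in(0,1]$, depending only on $d$ and $\mu$, with the
following property. If $n\ge1$ and $\cX$ is almost uniformly $\eps$-distributed
with $\eps=c^\diamond/n$, then there are coefficients $\lambda_\xi$ such that
$$
\int_{B^d}p\,dm_\mu=\sum_{\xi\in\cX}\lambda_\xi\,p(\xi),\quad p\in\Pi_n^d,
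$$
and $\frac12m_\mu(R_\xi)\le\lambda_\xi\le\frac32m_\mu(R_\xi)$. In particular,
$\lambda_\xi\sim m_\mu(B_\xi(\eps))\sim n^{-d}\W_\mu(n;\xi)$.
\end{thm}

In \cite[Theorem 5.4]{PX} the constant $c^\diamond$ is said to depend on $d$
alone, but the one produced by the proof there also depends on $\mu$.

For the proof we need to control the oscillation of $L_n^\mu$. Fix an integer
$\ell>\lambda+1/2$ and put
$$
M_n(x,y):=n^{2\lambda+1}\int_{-1}^1\Phi_n(t(x,y;u))^{-\ell}\,d\nu_\mu(u).
$$

\begin{lem}\label{lem:osc}
For every $y\in B^d$ we have $\int_{B^d}M_n(x,y)\,dm_\mu(x)\le c$. Moreover, if
$\ha$ is admissible and $d(x,\xi)\le1/n$, then
\begin{equation}\label{osc}
|L_n^\mu(x,y)-L_n^\mu(\xi,y)|\le c\,n\,d(x,\xi)\,M_n(x,y).
\end{equation}
\end{lem}

\begin{proof}
For every $G\in C[-1,1]$,
$$
\int_{B^d}\int_{-1}^1G(t(x,y;u))\,d\nu_\mu(u)\,dm_\mu(x)
=\int_{-1}^1G\,d\nu_{\lambda+1/2}.
$$
Indeed, for $G=Z_j$ both sides equal $\delta_{j,0}$, by (\ref{rep}) and
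orthogonality, and polynomials are dense in $C[-1,1]$. Taking
$G=\Phi_n^{-\ell}$ and using $\lambda\ge1/2$, we get
$$
\int_{B^d}M_n(x,y)\,dm_\mu(x)
\le c\,n^{2\lambda+1}\int_0^\infty\frac{s^{\lambda-1/2}\,ds}{(1+n^2s)^\ell}\le c.
$$

Next let $g(\theta):=Q_n(\cos\theta)$ and $\varphi(\theta):=\Phi_n(\cos\theta)$.
From $\sin^2\theta\le2(1-\cos\theta)$ we get $|\varphi'|\le n\varphi$. By
(\ref{est.Q}), the trigonometric polynomial $\varphi^\ell g$, of degree at most
$2n+\ell$, is bounded by $c\,n^{2\lambda+1}$. Bernstein's inequality and the
product rule now give $|g'|\le c\,n^{2\lambda+2}\varphi^{-\ell}$. Since
$\varphi$ changes by a factor of at most $e$ on an interval of length $1/n$,
$$
|g(\theta)-g(\theta_1)|
\le c\,n^{2\lambda+2}|\theta-\theta_1|\,\varphi(\theta)^{-\ell}
\quad\mbox{if }|\theta-\theta_1|\le1/n.
$$
Take $\theta=\arccos t(x,y;u)$ and $\theta_1=\arccos t(\xi,y;u)$. These are the
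geodesic distances on $S^{d+1}$ from $(y,\,uy_{d+1},\,\sqrt{1-u^2}\,y_{d+1})$
to $(x',0)$ and to $(\xi',0)$, so $|\theta-\theta_1|\le d(x,\xi)$. Integration
against $\nu_\mu$ gives (\ref{osc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cub}]
Fix $\ha$ of type (a), and define an operator $E$ on $L^1(m_\mu)$ by
$$
Ef(x):=\int_{B^d}\big[L_n^\mu(x,y)-L_n^\mu(\xi,y)\big]f(y)\,dm_\mu(y),
\quad x\in R_\xi.
$$
By Lemma~\ref{lem:osc}, $\|E\|\le c\,c^\diamond$, with $c$ independent of
$c^\diamond$. Choose $c^\diamond$ so that $\|E\|\le1/3$. Then $I-E$ is
invertible and $\|(I-E)^{-1}-I\|\le1/2$. The kernel $L_n^\mu$ reproduces every
$p\in\Pi_n^d$, so $(I-E)p=\sum_\xi p(\xi)\mathbf 1_{R_\xi}$. Applying
$(I-E)^{-1}$ and integrating, we obtain the cubature formula with
$$
\lambda_\xi:=\int_{B^d}(I-E)^{-1}\mathbf 1_{R_\xi}\,dm_\mu,
\qquad |\lambda_\xi-m_\mu(R_\xi)|\le\tfrac12\,m_\mu(R_\xi).
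$$
The last assertion of the theorem follows from (\ref{vol}).
\end{proof}

\section{Needlets on $B^d$}\label{sec:frame}

We now carry out the construction of \cite{NPW,PX}. Let $\ha\ge0$ be of type
(b), with $\ha^2(s)+\ha^2(2s)=1$ on $[1/2,1]$, so that
\begin{equation}\label{unity}
\sum_{j=1}^\infty\ha^2(2^{1-j}s)=1,\quad s\ge1.
\end{equation}
For $j\ge0$ let $\cX_j$ and $\{\lambda_\xi\}_{\xi\in\cX_j}$ be given by
Theorem~\ref{thm:cub} with $n=2^{j+2}$, and let $\cX$ be the disjoint union of
the sets $\cX_j$. Put $\psi_\xi:=\sqrt{\lambda_\xi}$ for $\xi\in\cX_0$, and
$$
\psi_\xi(x):=\sqrt{\lambda_\xi}\,L^\mu_{2^{j-1}}(x,\xi),
\quad \xi\in\cX_j,\ j\ge1.
$$

\begin{thm}\label{thm:frame}
For every $f\in L^2(m_\mu)$,
$$
\|f\|^2=\sum_{\xi\in\cX}|\langle f,\psi_\xi\rangle|^2
\quad\mbox{and}\quad
f=\sum_{\xi\in\cX}\langle f,\psi_\xi\rangle\psi_\xi\quad\mbox{in }L^2(m_\mu).
$$
Moreover, for every $k>0$ and $\xi\in\cX_j$,
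$$
|\psi_\xi(x)|\le
\frac{c_k\,2^{jd/2}}{\sqrt{\W_\mu(2^j;x)}\,(1+2^jd(x,\xi))^k},\quad x\in B^d.
$$
\end{thm}

\begin{proof}
Let $f_0:=\proj_0f$ and $f_j:=\sum_i\ha(2^{1-j}i)\proj_if$ for $j\ge1$. Then
$f_j\in\Pi_{2^j}^d$, and $\langle f,\psi_\xi\rangle=\sqrt{\lambda_\xi}\,f_j(\xi)$
for $\xi\in\cX_j$. The cubature formula is exact for $|f_j|^2$, so
$\sum_{\xi\in\cX_j}|\langle f,\psi_\xi\rangle|^2=\|f_j\|^2$. By (\ref{unity})
these numbers add up to $\|f\|^2$. Thus
$U:f\mapsto(\langle f,\psi_\xi\rangle)_{\xi\in\cX}$ is an isometry into
$\ell^2(\cX)$, and the expansion of $f$ is the identity $U^*U=I$. The pointwise
bound is trivial for $j=0$. For $j\ge1$ it follows from Theorem~\ref{thm:main}
and $\lambda_\xi\le c\,2^{-jd}\W_\mu(2^j;\xi)$.
\end{proof}

\section{Appendix}\label{sec:app}

We derive Xu's formula from spherical harmonics when $2\mu$ is a positive
integer, and then continue in the parameter. This is an old method, used for
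Jacobi polynomials in \cite{DK}; the link between balls and spheres is
developed in \cite{X98}.

\begin{proof}[Proof of $(\ref{rep})$]
Let $G_j(x,y)$ be the right-hand side of (\ref{rep}). The odd moments of
$\nu_\mu$ vanish, so only even powers of $y_{d+1}$ occur, and
$G_j(x,\cdot)\in\Pi_j^d$. It suffices to show that for all $N\ge0$
\begin{equation}\label{reproduce}
\sum_{j=0}^N\int_{B^d}G_j(x,y)\,p(y)\,dm_\mu(y)=p(x),\quad p\in\Pi_N^d.
\end{equation}
Indeed, $\sum_{j\le N}G_j$ and $\sum_{j\le N}P_j(W_\mu;\cdot,\cdot)$ are then
both equal to the reproducing kernel of $\Pi_N^d$, and (\ref{rep}) follows by
subtraction.

Suppose first that $\mu=(q-1)/2$ for an integer $q\ge2$, so that
$\lambda=(d+q-2)/2$. By the addition formula for spherical harmonics
\cite[Chapter 1]{DaiX}, the kernel $\sum_{j\le N}Z_j(\langle X,Y\rangle)$
reproduces polynomials of degree at most $N$ with respect to the normalized
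surface measure on $S^{d+q-1}$. Write $Y=(y,y_{d+1}\eta)$ with $y\in B^d$ and
$\eta\in S^{q-1}$. Under this measure $y$ and $\eta$ are independent, $y$ has
distribution $m_\mu$, and $\eta_1$ has distribution $\nu_\mu$. For
$X=(x,x_{d+1},0,\dots,0)$ we have $\langle X,Y\rangle=t(x,y;\eta_1)$.
Reproducing the polynomial $Y\mapsto p(y)$ at $X$ therefore gives
(\ref{reproduce}).

Now fix $N$, $p$ and $x$. The coefficients of $Z_j$ are polynomials in $\mu$,
and the nonzero moments of the two measures are
$$
\int u^{2i}\,d\nu_\mu=\frac{(\frac12)_i}{(\mu+\frac12)_i},\qquad
\int y^{2\alpha}\,dm_\mu
=\frac{(\frac12)_{\alpha_1}\cdots(\frac12)_{\alpha_d}}
{(\mu+\frac{d+1}2)_{\alpha_1+\dots+\alpha_d}},\qquad \mu\ge0,
$$
where $(a)_i:=a(a+1)\cdots(a+i-1)$. So the left-hand side of (\ref{reproduce})
is a rational function of $\mu$ on $[0,\infty)$. It equals $p(x)$ for
infinitely many values of $\mu$, and hence for all $\mu\ge0$.
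\end{proof}

\end{document}
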